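\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[english]{babel}
\usepackage{fullpage}
\numberwithin{equation}{section}
\title{Instantons and stable bundles\\ on toric noncommutative manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ii{\mathrm{i}}
\def\dd{\mathrm{d}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
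\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{sc}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\newtheorem{lemma}[teo]{Lemma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\maketitle

\begin{abstract}
We prove the Donaldson--Uhlenbeck--Yau theorem for the $\theta$-deformation $M_\theta$ of any compact K\"ahler manifold, in every dimension and for every $\theta$. For the deformation of a polarized projective manifold we also prove that all holomorphic bundles are algebraic and that stability can be tested on algebraic subsheaves. Thus the instantons on a toric noncommutative projective surface, of any rank and charge, are classified by the polystable bundles of degree zero on the corresponding noncommutative projective scheme.
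\end{abstract}

\section{Introduction}

On a projective surface the instanton equations are solved by algebraic geometry. By the theorem of Donaldson \cite{don} and Uhlenbeck--Yau \cite{uy}, a holomorphic bundle on a compact K\"ahler manifold carries a Hermitian--Einstein metric exactly when it is polystable. By Serre's GAGA theorem \cite{serre}, holomorphic bundles on a projective manifold are algebraic. Instantons modulo gauge transformations are therefore the same as polystable algebraic bundles of degree zero.

For the toric noncommutative manifolds $M_\theta$ of \cite{cl,cd}, the two sides of this correspondence have been studied separately. Landi, Pagani, Reina and van Suijlekom \cite{lprs} produced a family of instantons on $S^4_\theta$ and asked in what sense it is a moduli space. Larger families were obtained in \cite{bl}. The moduli spaces on a general four-dimensional $M_\theta$ were studied in \cite{bls} by deformation theory, which does not decide when they are non-empty. On the algebraic side there is a rich theory of bundles on noncommutative projective schemes \cite{az,kko,ns,cls}, motivated in good part by instantons. In differential noncommutative geometry, the Hermitian--Einstein equation is placed in a general framework in \cite{bk}, and the problem of a noncommutative GAGA theorem is raised in \cite{bs,akl}. On the noncommutative two-torus, the relation between stability and constant curvature follows from the classifications in \cite{cr,pol}. To our knowledge, no general correspondence was available in higher dimension.

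In the present paper we establish the whole correspondence. For any compact K\"ahler manifold $M$ with a torus action, and any $\theta$, we prove that \emph{a holomorphic bundle on $M_\theta$ has a Hermitian--Einstein metric if and only if it is polystable} (Theorem~\ref{th:hk}). This includes all noncommutative complex tori. Stability is tested here on weakly holomorphic projections. When $M$ is projective and the action lifts to the polarization, let $R_\theta$ be the deformed homogeneous coordinate ring. We then prove that \emph{holomorphic bundles on $M_\theta$ are the same as algebraic vector bundles on the projective scheme of $R_\theta$} (Theorem~\ref{th:gaga}), and that \emph{the Hermitian--Einstein ones are exactly the slope polystable ones} (Theorem~\ref{th:alg}). In complex dimension two this classifies all instantons. As an example, we find rank one instantons of every positive charge on $\IC\IP^2_\theta$ whenever $\theta\notin\IZ$.

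A bundle on $M_\theta$ is an equivariant bundle on $M$ whose fibres are modules over a noncommutative torus. For rational $\theta$ one could pass to bundles of finite rank. For irrational $\theta$ the rank is really infinite, and there are three obstacles. First, the trace does not control the norm, so the a priori estimates must be made in operator norm. Second, a sequence of metrics might blow up on projections whose trace tends to zero and leave nothing in the limit; this is excluded by Lemma~\ref{le:mean}. Third, there is no determinant line bundle, and the regularity theorem of \cite{uy}, which turns a weakly holomorphic projection into a subsheaf, is not available. We replace it by a count of holomorphic sections. The entropy of the heat kernel gives a bound on their density which is sharp in its first two orders and which survives when the metric degenerates. These two orders are the rank and the degree.

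The continuity method and the use of the powers $f^\sigma$ below are those of \cite{uy}, in the form given in \cite{lt}. The gradient estimate is an operator version of the familiar estimate of Calabi type. Maximum principles for Hilbert bundles appear in \cite{lem}, and Hermitian--Einstein Hilbert bundles on curves are constructed in \cite{lm}. For ordinary bundles, densities of sections are related to stability in \cite{wang,hk}.

Here is the plan. Sect.~\ref{se:setting} fixes the setting and the analytic tools. In Sect.~\ref{se:perturbed} we solve a family of perturbed equations and describe how the solutions can degenerate, which leads to the correspondence in Sect.~\ref{se:hk}. The GAGA theorem is proved in Sect.~\ref{se:gaga} and the algebraic form of the correspondence in Sect.~\ref{se:alg}. Sect.~\ref{se:inst} draws the consequences for instantons. We close with some open problems; two computations are placed in appendices.

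\section{The toric K\"ahler manifolds}\label{se:setting}

Let $(M,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n\geq1$, on which a compact torus $T$ acts by holomorphic isometries. Let $\theta$ be a real antisymmetric matrix of size $\dim T$. The noncommutative torus $A_\theta$ is the $C^*$-algebra generated by unitaries $u^\nu$, $\nu\in\IZ^{\dim T}$, with
$$
u^\nu u^{\nu'}=e^{\pi\ii\,\nu\cdot\theta\nu'}u^{\nu+\nu'} .
$$
The torus acts by $\alpha_t(u^\nu)=t^\nu u^\nu$. We write $\tau$ for the invariant tracial state and $A_\theta''$ for the weak closure of $A_\theta$ on $L^2(A_\theta,\tau)$. The action is \emph{ergodic}: the only invariant elements of $A''_\theta$ are the scalars. Following \cite{cd}, the algebra of smooth functions on $M_\theta$ is
$$
\A=C^\infty(M_\theta)=\{b\in C^\infty(M,A_\theta)~;~b(t\cdot x)=\alpha_t(b(x))\}.
$$
Likewise, forms on $M_\theta$ are the equivariant $A_\theta$-valued forms on $M$. The differential, the decomposition into types and the Hodge operator $*_\theta$ act on the classical factor. The symbol $\int$, with no measure, denotes the mean value over $M$.

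\subsection{Bundles and connections}

A \emph{bundle} on $M_\theta$ is a finitely generated projective right module $\E=p\A^N$, with $p=p^2=p^*$. It is the space of equivariant sections of the bundle $E$ on $M$ with fibres $E_x=p(x)A_\theta^N$. A \emph{metric} is an $\A$-valued product $H(\xi,\zeta)=\xi^*g\zeta$, with $g$ positive and invertible in $\End(\E)=p\Mat_N(\A)p$. It makes $\End(E)$ a bundle of $C^*$-algebras. The trace $\tau$ extends to these algebras, independently of $H$, and we put $\Tr b=\int\tau(b)$.

We use two kinds of norms. The supremum over $M$ of the operator norm is $\|\cdot\|$. The pointwise Hilbert norms are $|\xi|^2=\tau(H(\xi,\xi))$ and $|b|^2=\tau(b^*b)$. Their mean values define the $L^2$-norm $\|\cdot\|_2$, with scalar product $(\cdot,\cdot)$.

A \emph{holomorphic bundle} is a bundle with a $(0,1)$-connection $\db$ such that $\db^2=0$. Morphisms are module maps commuting with $\db$. A connection has the form $p\circ\dd$ plus a matrix of one-forms, so it acts on all smooth sections of $E$, equivariant or not. By the usual algebra, a metric $H$ on a holomorphic bundle determines a Chern connection $\nabla=\partial+\db$, whose curvature $F$ has type $(1,1)$. We couple $\nabla$ with the Levi-Civita connection, and write formulae in coordinates for which $\omega=\ii\sum\dd z^j\wedge\dd\bar z^j$ at the point considered. Then $F_{j\bar l}=[\nabla_j,\nabla_{\bar l}]$, and we set
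$$
K_H=\sum\nolimits_jF_{j\bar j},\qquad
\Delta=\tfrac12\sum\nolimits_j(\nabla_j\nabla_{\bar j}+\nabla_{\bar j}\nabla_j)=-\tfrac12\nabla^*\nabla .
$$
The rank, degree and slope of $\E\neq0$ are the real numbers
$$
r=\rk\E=\Tr1,\qquad\deg\E=\Tr K_H,\qquad\mu=\deg\E/\rk\E .
$$
Since $M$ is connected, $\tau(p(x))=r$ for all $x$. The Chern character $\ch(\E)$ is the class of the closed form $\tau(e^{\ii F/2\pi})$ on $M$. The metric and its connection are \emph{Hermitian--Einstein} if $K_H=\mu$, and \emph{irreducible} if all parallel elements of $\End(\E)$ are scalars.

Let $H_0$ and $H=H_0(\cdot,h\,\cdot)$ be two metrics; note that $h$ is positive for both. Their connections differ by $a=h^{-1}\partial_0h$, and
\beq\label{curv}
F^H_{j\bar l}=F^0_{j\bar l}-\nabla_{\bar l}\,a_j,\qquad K_H=K_0-\sum\nolimits_j\nabla_{\bar j}\,a_j .
\eeq
In particular the degree does not depend on the metric. Differentiating $\partial_0h=ha$ and $\partial_0h^{-1}=-ah^{-1}$ and taking self-adjoint parts, we get
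\beq\label{laph}
\begin{aligned}
\Delta_0h&=\re\big(h(K_0-K_H)\big)+\sum\nolimits_ja_j^*\,h\,a_j,\\
\Delta_0h^{-1}&=\re\big((K_H-K_0)h^{-1}\big)+\sum\nolimits_ja_j\,h^{-1}a_j^*,
\end{aligned}
\eeq
where adjoints refer to $H_0$.

\subsection{The analytic tools}

Let $W^s$ be the Sobolev space of equivariant sections with $s$ derivatives in $L^2$. The sections may be those of $E$ or $\End(E)$, tensored with any equivariant bundle of finite rank.

\begin{lemma}\label{le:sob}
The inclusion $W^{s+1}\subset W^s$ is compact, and $\|b\|\leq C\|b\|_{W^{s_0}}$ for $s_0=n+1+\dim T$. For $t>0$ the operator $1-t\Delta:W^{s+2}\to W^s$ is invertible. If $D$ is bounded from $W^{s+1}$ to $W^s$ for all $s$, then $\Delta+D:W^{s+2}\to W^s$ is Fredholm of index zero, and a solution of $(\Delta+D)b=b'$ is smooth when $b'$ is.
\end{lemma}
\begin{proof}
Our spaces are cut out by $p$ from spaces of equivariant sections of $V\ot A_\theta$, with $V$ of finite rank. Such a section is a series $b=\sum b_\nu\ot u^\nu$, where $b_\nu$ is a section of $V$ of weight $\nu$. Different weights are orthogonal, so $b\mapsto\sum b_\nu$ is an isometry onto the classical Sobolev space. This gives compactness. The classical Sobolev inequality and the Cauchy--Schwarz inequality give
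$$
\|b\|\leq C\sum\nolimits_\nu\|b_\nu\|_{W^{n+1}}\leq C\sum\nolimits_\nu(1+|\nu|)^{-\dim T}\|b_\nu\|_{W^{s_0}}\leq C\|b\|_{W^{s_0}} .
$$
The invertibility of $1-t\Delta$ follows from the Lax--Milgram lemma and difference quotients, which apply unchanged to sections of a Hilbert bundle. Finally, $\Delta+D$ differs from $\Delta-1$ by a compact operator of lower order.
\end{proof}

By the Leibniz rule it follows that the endomorphisms of class $W^s$ form a Banach algebra for $s\geq2s_0$.

\begin{lemma}\label{le:max}
Let $b\in\End(\E)$ be self-adjoint, and let $m$ be the largest spectral value of all the $b(x)$. There are a point $x$ and a state $\phi$ of $\End(E_x)$ such that $\phi(\Delta b)\leq0$ and
$$
\phi(\chi(b)c)=\phi(c\,\chi(b))=\chi(m)\phi(c)
$$
for all $c\in\End(E_x)$ and all continuous functions $\chi$.
\end{lemma}
\begin{proof}
Choose $x$ and $\phi$ with $\phi(b(x))=m$. Then $\phi((\chi(b)-\chi(m))^2)=0$ for real $\chi$, and the identities follow from the Cauchy--Schwarz inequality. Parallel transport acts by $*$-isomorphisms. Transporting $b$ back to $x$ along a geodesic and applying $\phi$, we therefore get a function with a maximum at $x$. Its second derivatives along $2n$ orthogonal unit speed geodesics add up to $2\phi(\Delta b)$.
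\end{proof}

The next lemma has no analogue for general bundles of infinite rank.

\begin{lemma}\label{le:mean}
Fix a metric and a number $C_0>0$. There is $c>0$ such that every $f\in\End(\E)$ with $f\geq0$, $\|f\|=1$ and $\Delta f\geq-C_0$ satisfies $\Tr f\geq c$.
\end{lemma}
\begin{proof}
The operator $G=(1-t\Delta)^{-1}$ fixes $1$. It preserves the order: if $(1-t\Delta)b\leq0$, Lemma~\ref{le:max} gives $m\leq\phi(b-t\Delta b)\leq0$. From $(1-t\Delta)f\leq f+tC_0$ we get $f\leq Gf+tC_0$, and by iteration
$$
f\leq G^{s_0}f+s_0tC_0 .
$$
Take $t=1/(2s_0C_0)$. By Lemma~\ref{le:sob}, $\frac12\leq\|G^{s_0}f\|\leq C\|f\|_2\leq C(\Tr f)^{1/2}$.
\end{proof}

\subsection{The notion of stability}

Let $\N$ be the algebra of bounded measurable equivariant sections of the bundle with fibres $p(x)\Mat_N(A_\theta'')p(x)$. With a metric $H$ it is a von Neumann algebra, and $\Tr$ is a faithful normal trace. As in \cite{uy}, a \emph{weak subbundle} is a self-adjoint projection $P\in\N\cap W^1$ such that $(1-P)\db P=0$. Its rank and degree are
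\beq\label{degP}
\rk P=\Tr P,\qquad\deg P=\Tr(K_HP)-\|\db P\|_2^2 .
\eeq
The following lemma is proved in App.~\ref{ap:deg}.

\begin{lemma}\label{le:deg}
Let $P$ be a weak subbundle for $H$ and let $H'$ be another metric. The $H'$-orthogonal projection with the same range as $P$ is a weak subbundle for $H'$, of the same rank and degree.
\end{lemma}

We call $\E$ \emph{stable} if $\deg P<\mu\rk P$ for all weak subbundles $P\neq0,1$, and \emph{semistable} if $\deg P\leq\mu\rk P$ for all of them. It is \emph{polystable} if it is a finite direct sum of stable bundles of the same slope. By the lemma these notions depend only on the holomorphic structure. For $\theta=0$ they are the usual ones \cite{uy}.

\section{A family of perturbed equations}\label{se:perturbed}

Fix a holomorphic bundle $\E\neq0$ and a metric $H_0$. For $0<\eps\leq1$ we look for a metric $H=H_0(\cdot,h\,\cdot)$ with
\beq\label{pert}
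K_H-\mu+\eps\log h=0 .
\eeq
We choose $H_0$ so that there is a solution for $\eps=1$: start from any $H$, and put $h=\exp(\mu-K_H)$ and $H_0=H(\cdot,h^{-1}\cdot)$. Norms and adjoints refer to $H_0$ unless otherwise stated, and $\kappa=\|K_0-\mu\|$.

\subsection{The a priori estimates}

\begin{lemma}\label{le:c0}
A solution of \eqref{pert} satisfies $\Tr\log h=0$ and $\eps\|\log h\|\leq\kappa$.
\end{lemma}
\begin{proof}
The first claim follows from $\Tr K_H=\mu r$. For the second, apply Lemma~\ref{le:max} to $b=h$, with $m=\|h\|$. By \eqref{laph},
$$
0\geq\re\phi\big(h(K_0-\mu+\eps\log h)\big)\geq m(-\kappa+\eps\log m).
$$
The second formula in \eqref{laph} gives $\eps\log\|h^{-1}\|\leq\kappa$ in the same way.
\end{proof}

\begin{lemma}\label{le:c1}
For every $C_0$, the solutions of \eqref{pert} with $0<\eps\leq1$ and $\|h\|,\|h^{-1}\|\leq C_0$ form a relatively compact set in the $C^\infty$ topology.
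\end{lemma}
\begin{proof}
We first bound $a=h^{-1}\partial_0h$. In this step $\nabla$, $\Delta$, adjoints and norms refer to $H$. The norms are uniformly equivalent to those of $H_0$, and $K_H$ is bounded by Lemma~\ref{le:c0}. From \eqref{curv} and the Bianchi identity,
$$
\sum\nolimits_l\nabla_l\nabla_{\bar l}\,a_j=\sum\nolimits_l\big(\nabla^0_lF^0_{j\bar l}+[a_l,F^0_{j\bar l}]\big)-\nabla_jK_H .
$$
Since $\nabla_jh=a_jh$, equation \eqref{pert} gives
$$
\nabla_jK_H=-\eps\int_0^\infty(h+t)^{-1}a_jh\,(h+t)^{-1}\dd t,
$$
which has norm at most $C\|a\|$. The commutator $\sum_l[\nabla_l,\nabla_{\bar l}]$ acts on $a$ through $K_H$ and the Ricci tensor. Hence $\|\Delta a\|\leq C(1+\|a\|)$. Put $Z=\sum_ja_j^*a_j\in\End(\E)$. In $\Delta Z$ the terms quadratic in $\nabla a$ are positive, so
$$
\Delta Z\geq-C_1(1+\|Z\|).
$$
The first formula in \eqref{laph}, with the roles of $H$ and $H_0$ exchanged, gives
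$$
\Delta h^{-1}\geq C_0^{-1}Z-C_2 .
$$
Apply Lemma~\ref{le:max} to $b=Z+Bh^{-1}$, with $B=C_0(C_1+1)$. Since $\phi(b)=\|b\|\geq\|Z\|$, we have $\phi(Z)\geq\|Z\|-BC_0$. Therefore
$$
0\geq\phi(\Delta b)\geq-C_1(1+\|Z\|)+(C_1+1)(\|Z\|-BC_0)-BC_2 ,
$$
and this bounds $\|Z\|$.

Now regard $h$ as a function on $M$ with values in the Banach space $\Mat_N(A_\theta)$. It is bounded in $C^1$. By \eqref{laph} and \eqref{pert}, its scalar Laplacian is a smooth function of $x$, $h$ and $\dd h$, and is bounded. The $C^{1,\alpha}$ and Schauder estimates for the scalar Laplacian hold for Banach valued functions, as one sees by composing with linear functionals of norm one. They bound $h$ in $C^{1,\alpha}$ and then, inductively, in every $C^{m,\alpha}$. So $h$ is bounded in every $W^s$, and Lemma~\ref{le:sob} gives compactness.
\end{proof}

\begin{prop}\label{pr:exist}
Equation \eqref{pert} has a smooth solution $h_\eps$ for every $\eps\in(0,1]$.
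\end{prop}
\begin{proof}
The set of such $\eps$ contains $1$, and it is closed in $(0,1]$ by the two lemmata. To see that it is open, let $H$ be a solution and use $H$ for adjoints and scalar products. For a small self-adjoint $\xi\in W^{s+2}$, with $s$ large, put $H_\xi=H(\cdot,e^\xi\cdot)$ and
$$
\Phi(\xi,\eps')=e^{\xi/2}\big(K_{H_\xi}-\mu+\eps'\log(he^\xi)\big)e^{-\xi/2}.
$$
This is a smooth map into the self-adjoint part of $W^s$. Its derivative in $\xi$ at $(0,\eps)$ is
$$
D\xi=-\sum\nolimits_j\nabla_{\bar j}\nabla_j\xi+\eps\int_0^\infty(h+t)^{-1}h\,\xi\,(h+t)^{-1}\dd t .
$$
By Lemma~\ref{le:sob}, $D$ is Fredholm of index zero. It is injective, because
$$
(\xi,D\xi)=\|\partial\xi\|_2^2+\eps\int_0^\infty\big\|h^{1/2}(h+t)^{-1/2}\xi\,(h+t)^{-1/2}\big\|_2^2\,\dd t .
$$
The implicit function theorem gives solutions for $\eps'$ near $\eps$. They are of class $C^3$, hence smooth by the Schauder argument above.
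\end{proof}

\subsection{The degenerate limit}

For a solution $h=h_\eps$ we put
$$
\ell=\log\|h\|,\qquad\ell'=\log\|h^{-1}\|,\qquad f=e^{-\ell}h,\qquad g=e^{-\ell'}h^{-1}.
$$
By Lemma~\ref{le:c0}, both $\eps\ell$ and $\eps\ell'$ lie in $[0,\kappa]$.

\begin{lemma}\label{le:power}
For $0<\sigma\leq1$,
$$
\big\|f^{-\sigma/2}\partial_0f^\sigma\big\|_2^2\leq\Tr\big((\mu-\eps\ell-K_0)f^\sigma\big)+\eps r/\sigma .
$$
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be left and right multiplication by $f$ on square integrable $\End(E)$-valued forms. They are commuting positive operators with spectrum in $(0,1]$. By the holomorphic functional calculus,
$$
\partial_0f^\sigma=\psi(X,Y)\,\partial_0f,\qquad\psi(x,y)=\frac{x^\sigma-y^\sigma}{x-y}.
$$
Concavity gives $0\leq\psi\leq x^{\sigma-1}$, so $x^{-\sigma}\psi^2\leq x^{-1}\psi$. Using \eqref{curv} and integrating by parts,
$$
\big\|f^{-\sigma/2}\partial_0f^\sigma\big\|_2^2\leq(\partial_0f^\sigma,f^{-1}\partial_0f)=\Tr\big((K_H-K_0)f^\sigma\big).
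$$
Now insert $K_H=\mu-\eps\ell-\eps\log f$ and use $-x^\sigma\log x\leq1/\sigma$.
\end{proof}

\begin{prop}\label{pr:limit}
Suppose that $\E$ has no Hermitian--Einstein metric. There is a sequence $\eps_i\to0$ such that
\begin{enumerate}
\item $\eps_i\ell_i$ tends to a number $\eta\geq0$, and $f_i$ tends in $L^2$ to an element $f_\infty\geq0$ of $\N$;
\item the support projection $Q$ of $f_\infty$ is neither $0$ nor $1$;
\item if $\eta=0$, then $\|K_{H_i}-\mu\|\to0$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\ell+\ell'$ were bounded along a sequence $\eps\to0$, Lemma~\ref{le:c1} would give a Hermitian--Einstein limit. So $\ell+\ell'\to\infty$. Lemma~\ref{le:power} with $\sigma=1$ bounds the self-adjoint element $f$ in $W^1$, and the first claim follows from Lemma~\ref{le:sob}. We may also assume that $g_i$ tends weakly in $L^2$ to some $g_\infty\geq0$ in $\N$.

By \eqref{laph} and Lemma~\ref{le:c0}, $\Delta_0f\geq-2\kappa$ and $\Delta_0g\geq-2\kappa$. Lemma~\ref{le:mean} gives
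$$
\Tr f\geq c,\qquad\Tr g\geq c,
$$
with $c>0$ independent of $\eps$. Hence $f_\infty\neq0$ and $g_\infty\neq0$. On the other hand $fg=e^{-\ell-\ell'}$ tends to zero, so $f_\infty g_\infty=0$. This proves the second claim.

Finally, $-\log f=\ell+\ell'+\log g$ is positive and has trace $r\ell$. Since $0\leq g\leq1$,
$$
r\ell\geq\Tr(-g\log f)\geq c(\ell+\ell')-r .
$$
Thus $\eps_i\ell_i\to0$ implies $\eps_i\ell_i'\to0$, and $\|K_H-\mu\|=\eps\max(\ell,\ell')$ tends to zero.
\end{proof}

\section{The Hitchin--Kobayashi correspondence}\label{se:hk}

\begin{teo}\label{th:hk}
Let $\E\neq0$ be a holomorphic bundle on $M_\theta$.
\begin{enumerate}
\item $\E$ has a Hermitian--Einstein metric if and only if it is polystable. It has an irreducible one if and only if it is stable.
\item Two Hermitian--Einstein metrics on $\E$ have the same connection and are related by a holomorphic automorphism.
\item $\E$ is semistable if and only if $\inf_H\|K_H-\mu\|=0$.
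\end{enumerate}
\end{teo}
\begin{proof}
Suppose that there is no Hermitian--Einstein metric, and take the sequence of Proposition~\ref{pr:limit}. Approximating $x^\sigma$ by polynomials, we see that $f_i^\sigma\to f_\infty^\sigma$ in $L^2$ for each $\sigma>0$. Fix $\sigma\leq1$. By Lemma~\ref{le:power}, $\partial_0f_i^\sigma=f_i^{\sigma/2}b_i$ with $b_i$ bounded in $L^2$. If $b$ is a weak limit point of the $b_i$, then $\partial_0f_\infty^\sigma=f_\infty^{\sigma/2}b$. Hence
$$
(1-Q)\,\partial_0f^\sigma_\infty=0,\qquad\|\partial_0f_\infty^\sigma\|_2^2\leq\Tr\big((\mu-\eta-K_0)f_\infty^\sigma\big).
$$
As $\sigma\to0$, $f_\infty^\sigma$ tends to $Q$ in $L^2$ and is bounded in $W^1$. So $Q\in W^1$, and
$$
(1-Q)\,\partial_0Q=0,\qquad\|\partial_0Q\|_2^2\leq\Tr\big((\mu-\eta-K_0)Q\big).
$$
Put $P=1-Q$. The adjoint of the first relation is $(\db P)P=0$, which is equivalent to $(1-P)\db P=0$. Thus $P\neq0,1$ is a weak subbundle, and
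$$
\deg P=\mu r-\Tr(K_0Q)-\|\partial_0Q\|_2^2\geq\mu\rk P+\eta\Tr Q .
$$
So $\E$ is not stable. If it is semistable, then $\eta=0$ and $\inf_H\|K_H-\mu\|=0$ by Proposition~\ref{pr:limit}. This gives the metrics required in (1) and (3), taking direct sums in the polystable case.

Conversely, \eqref{degP} and Lemma~\ref{le:deg} give $\deg P\leq(\mu+\|K_H-\mu\|)\rk P$ for all $H$, which completes (3). If $K_H=\mu$, then $\deg P=\mu\rk P-\|\db P\|_2^2$. So $\deg P\leq\mu\rk P$, with equality exactly when $P$ is parallel, and then $P$ is smooth. The parallel endomorphisms form a finite dimensional $C^*$-algebra by Lemma~\ref{le:sob}. Hence $\E$ is stable if and only if $H$ is irreducible. In general, writing $1$ as a sum of minimal parallel projections decomposes $\E$ into stable bundles of slope $\mu$.

For (2), let $K_H=K_0=\mu$. Applying $\Tr$ to \eqref{laph} gives $a=0$. Then $h$ is parallel, and $h^{1/2}$ is a holomorphic isometry from $H$ to $H_0$.
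\end{proof}

\begin{cor}
If $n\geq2$, a semistable bundle on $M_\theta$ satisfies the Bogomolov inequality
$$
\int_M\big(\ch_1(\E)^2-2r\ch_2(\E)\big)\wedge\omega^{n-2}\geq0 .
$$
\end{cor}
\begin{proof}
Put $F^\circ=F-\tau(F)/r$ and $K^\circ=K_H-\tau(K_H)/r$. The integrand is $\frac{r}{4\pi^2}\tau(F^\circ\wedge F^\circ)\wedge\omega^{n-2}$, so the integral is a fixed positive multiple of $\|F^\circ\|_2^2-\|K^\circ\|_2^2$. By part (3) of the theorem, $\|K^\circ\|_2$ can be made arbitrarily small.
\end{proof}

\section{Algebraic and holomorphic bundles}\label{se:gaga}

In this section and the next, $M$ is \emph{polarized}. By this we mean that there is a $T$-equivariant holomorphic Hermitian line bundle $L$ with curvature $-\ii\omega$. Replacing $L$ by a power and rescaling $\omega$, we assume that the ring $R=\bigoplus_{k\geq0}H^0(M,L^k)$ is generated in degree one. We put $d_k=\dim R_k$.

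\subsection{The homogeneous coordinate ring}

Let $\E(k)$ be the module of equivariant sections of $E\ot L^k$, and let $\cO(k)=\A(k)$. We write $H^0$ for the kernel of $\db$, which is finite dimensional by Lemma~\ref{le:sob}, and define
$$
R_\theta=\bigoplus\nolimits_{k\geq0}H^0(\cO(k)),\qquad\Gamma(\E)=\bigoplus\nolimits_{k\geq0}H^0(\E(k)).
$$
Then $\Gamma(\E)$ is a graded right $R_\theta$-module. The ring $R_\theta$ is spanned by the \emph{weight vectors} $t\ot u^\nu$, where $t\in R_k$ has weight $\nu$. So it is $R$ with the deformed product. Comparing leading weights in a lexicographic order shows that it is a domain.

Let $\{w_j\}$ be a basis of weight vectors in degree one. These generate $R_\theta$ and commute up to phases. Hence $R_\theta$ is a quotient of a skew polynomial ring; it is noetherian, and its finitely generated graded modules have Hilbert polynomials. Moreover $\sum w_jw_j^*$ is a nowhere vanishing scalar function. It follows that the $\cO(k)$ are invertible bimodules and the $\E(k)$ are holomorphic bundles, and that morphisms $\cO(-k)\to\E$ are the elements of $H^0(\E(k))$.

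Following \cite{az}, coherent sheaves on the projective scheme of $R_\theta$ are the objects of $\qgr R_\theta$, the category of finitely generated graded right modules modulo the finite dimensional ones. A morphism is a graded module map defined in all large degrees. The rank and degree of an object $N$ are defined by
\beq\label{hilb}
\dim N_k=d_k\big(\rk N+k^{-1}\deg N+O(k^{-2})\big).
\eeq
As in \cite{kko,cls}, $N$ is an \emph{algebraic vector bundle} if $\Ext^i_{R_\theta}(N,R_\theta)$ is finite dimensional for each $i>0$.

\begin{lemma}\label{le:locfree}
For an object $N$ of $\qgr R_\theta$ the following are equivalent:
\begin{enumerate}
\item $N$ is an algebraic vector bundle;
\item $\Ext^i_{R_\theta[w_j^{-1}]}\big(N[w_j^{-1}],R_\theta[w_j^{-1}]\big)=0$ for all $j$ and all $i>0$;
\item $N[w_j^{-1}]$ is a projective graded $R_\theta[w_j^{-1}]$-module for all $j$.
\end{enumerate}
\end{lemma}
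\begin{proof}
Localization at the normal element $w_j$ commutes with $\Ext$. A finitely generated graded module is finite dimensional exactly when all these localizations vanish. So (1) and (2) are equivalent, and clearly (3) implies (2).

Graded $R_\theta[w_j^{-1}]$-modules are the same as modules over the degree zero part $B_\theta$. This is the deformation of the coordinate ring $B$ of the smooth affine variety $U_j=\{w_j\neq0\}$. The bimodule $B$ has a finite projective resolution graded by the weights of $T$. Deforming all the products turns it into a finite projective resolution of the bimodule $B_\theta$. So the noetherian ring $B_\theta$ has finite global dimension. A finitely generated module of projective dimension $i<\infty$ has $\Ext^i(-,B_\theta)\neq0$, and therefore (2) implies (3).
\end{proof}

\subsection{The holomorphic sections}

\begin{lemma}\label{le:van}
Let $\E$ be a holomorphic bundle with a metric, and let $k$ be large. Every $\db$-closed $\E(k)$-valued form $\beta$ of type $(0,q)$, $q\geq1$, equals $\db v$ for a smooth $v$ which depends linearly on $\beta$ and satisfies $\|v\|_2^2\leq\frac2k\|\beta\|_2^2$. Moreover,
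\beq\label{rr}
\dim H^0(\E(k))=\int_M\ch(\E)\,e^{kc_1(L)}\Td(M)=d_k\big(\rk\E+k^{-1}\deg\E+O(k^{-2})\big).
\eeq
\end{lemma}
\begin{proof}
The Bochner--Kodaira--Nakano identity is a formal consequence of the K\"ahler identities, and holds for $E$. It shows that $\Box=\db\db^*+\db^*\db$ is at least $qk-C$ on forms of type $(0,q)$. By Lemma~\ref{le:sob}, $\Box$ is invertible for $q\geq1$ and large $k$, and we take $v=\db^*\Box^{-1}\beta$. In particular $\dim H^0(\E(k))$ is the index of $D=\db+\db^*$ on equivariant forms.

Let $D_E$ be the same operator on all $E\ot L^k$-valued forms. It is elliptic over $A_\theta$ and has an index in $K_0(A_\theta)$. By the Mishchenko--Fomenko index theorem, in the Chern--Weil form proved in \cite{schick}, the trace of this index is the integral in \eqref{rr}. For equivariant $\xi,\zeta$, the $A_\theta$-valued product $\int H(\xi,\zeta)$ is a scalar, by ergodicity. Each Fourier component of a section under $T$ is an equivariant section times some $u^\nu$. Hence $\xi\ot z\mapsto\xi z$ identifies $W^s\ot A_\theta$ with the Sobolev Hilbert module of all sections, and $D\ot1$ with $D_E$. The index of $D_E$ is thus the index of $D$ times the class of $A_\theta$. This proves the first equality, and expanding in $k$ gives the second.
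\end{proof}

An exact sequence of holomorphic bundles $0\to\E'\to\E\to\E''\to0$ splits as a sequence of modules. By the case $q=1$ of the lemma, \emph{$\Gamma$ takes it to a sequence which is exact in all large degrees}.

\begin{lemma}\label{le:gen}
For all large $k$, the morphism $\cO(-k)^m\to\E$ given by a basis of $H^0(\E(k))$ is surjective.
\end{lemma}
\begin{proof}
Let $t_i$ be an orthonormal basis of weight vectors in $H^0(\cO(k))$. Then $\Pi(y,x)=\sum t_i(y)t_i(x)^*$ is the classical Bergman kernel of $L^k$, so $\Pi(x,x)\geq k^n/C$ and $|\Pi(y,x)|\leq Ck^n$ \cite{tian}. Fix $\xi\in\E$, and let $v_i$ be the solution of $\db v_i=(\db\xi)t_i$ given by Lemma~\ref{le:van}. The element $\xi_k$ defined by
$$
\xi_k(x)=\Pi(x,x)^{-1}\sum\nolimits_i(\xi t_i-v_i)(x)\,t_i(x)^*
$$
lies in the image of our morphism. We claim that $\|\xi_k-\xi\|\to0$.

Fix $x$, a unit vector of $L^k_x$, and $z\in A_\theta$ with $\tau(z^*z)=1$. Consider the non-equivariant section $v=\sum v_i\,t_i(x)^*z$ of $E\ot L^k$. By ergodicity the matrix $\int H(v_i,v_j)$ has scalar entries, and by Lemma~\ref{le:van} it has norm at most $C/k$. Also $\db v=(\db\xi)\Pi(\cdot,x)z$. Thus
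$$
\|v\|_2^2\leq Ck^{n-1},\qquad\sup|\db v|\leq Ck^n .
$$
On a ball of radius $\delta=k^{-1/2}$ the bundle $L^k$ has a holomorphic frame of norm between $1/C$ and $C$. In this frame $v$ is a Hilbert space valued function, and $\db$ differs from the ordinary operator by a bounded term of order zero. The Bochner--Martinelli formula with a cut-off, applied on all such balls, gives
$$
\sup|v|\leq C\big(\delta^{-n}\|v\|_2+\delta\sup|\db v|+\delta\sup|v|\big).
$$
For large $k$ we get $\sup|v|\leq Ck^{n-1/2}$. Since $z$ is arbitrary, $\sum v_i(x)t_i(x)^*$ has operator norm at most $Ck^{n-1/2}$. This proves the claim.

Apply the claim to the columns of $p$. For large $k$ we obtain a matrix $p'=pp'$, with columns in the image, which is close to $p$ in norm. Then $pp'p$ is invertible in $\End(\E)$, so the columns of $p'$ generate $\E$.
\end{proof}

\subsection{The GAGA theorem}

\begin{teo}\label{th:gaga}
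The functor $\Gamma$ is an equivalence from the category of holomorphic bundles on $M_\theta$ to the category of algebraic vector bundles in $\qgr R_\theta$. It preserves rank and degree.
\end{teo}
\begin{proof}
The kernel of a surjective morphism of holomorphic bundles is a holomorphic bundle. So Lemma~\ref{le:gen} gives a resolution
\beq\label{res}
\cdots\to\F_1\to\F_0\to\E\to0,\qquad\F_i=\cO(-k_i)^{m_i},\quad k_i\geq0,
\eeq
with $k_0$ as large as we like. The modules $G_i=\Gamma(\F_i)$ are free. At each place, the complex $G_\bullet\to\Gamma(\E)\to0$ is exact in large degrees. In particular $\Gamma(\E)$ is finitely generated, and by \eqref{rr} it has the rank and degree of $\E$.

The dual of \eqref{res} is an exact sequence of holomorphic left modules, that is, of holomorphic bundles on $M_{-\theta}$, and it splits as a sequence of modules. So $\Hom_{R_\theta}(G_\bullet,R_\theta)$ has finite dimensional cohomology at each place $i>0$. After inverting $w_j$, the complex $G_\bullet$ becomes a free resolution whose dual has no higher cohomology. By Lemma~\ref{le:locfree}, $\Gamma(\E)$ is an algebraic vector bundle.

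The functor is faithful by Lemma~\ref{le:gen}. To see that it is full, let $\varphi:\Gamma(\E)\to\Gamma(\E')$ be defined in degrees at least $k_0$. Let $s_a$ be the sections which define $\F_0\to\E$. The sections $\varphi(s_a)$ define a morphism $\F_0\to\E'$. It vanishes on the image of $\F_1$, since $\F_1\to\F_0$ is a matrix over $R_\theta$ and $\varphi$ is $R_\theta$-linear. So it descends to a morphism $\E\to\E'$. This agrees with $\varphi$ on the $s_a$, which generate $\Gamma(\E)$ in large degrees.

Finally, let $N$ be an algebraic vector bundle, with a resolution $(G_\bullet,D)$ by finitely generated free graded modules. The matrices $D$ define a complex $\F_\bullet$ of direct sums of bundles $\cO(k)$. By Lemma~\ref{le:locfree} there are matrices $\Psi_j$ over $R_\theta[w_j^{-1}]$, mapping the $i$-th term to the $(i+1)$-th and preserving the grading, with $D\Psi_j+\Psi_jD=1$ at all places $i\geq1$. Their entries are equivariant sections over $U_j$. Let $\{\chi_j\}$ be a $T$-invariant partition of unity subordinate to the $U_j$. The $\chi_j$ are central in $\A$, so $\Psi=\sum\chi_j\Psi_j$ satisfies $D\Psi+\Psi D=1$ on $\F_i$ for $i\geq1$. Hence $\F_\bullet$ is exact at these places, and $D\Psi$ is an idempotent with the same image as $D$. So all images, and the cokernel $\E$ of $\F_1\to\F_0$, are holomorphic bundles. Applying $\Gamma$ we find $\Gamma(\E)\simeq N$ in large degrees.
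\end{proof}

\section{The algebraic form of the correspondence}\label{se:alg}

The slope of an object of $\qgr R_\theta$ of positive rank is $\mu(N)=\deg N/\rk N$. An algebraic vector bundle $N\neq0$ is \emph{slope stable} if $\mu(N')<\mu(N)$ for all graded submodules $N'$ with $0<\rk N'<\rk N$. Slope semistability and polystability are defined accordingly. These conditions involve only the ring $R_\theta$.

\subsection{The density of sections}

Let $q_t(x,y)$ be the kernel of $e^{t\Delta}$ on ordinary functions on $M$, relative to the normalized volume, and let $\scal$ be the Riemannian scalar curvature. As $t\to0$, uniformly in $x$,
\beq\label{entropy}
\int q_t(x,\cdot)\log q_t(x,\cdot)=\log\frac{\vol(M)}{(2\pi t)^n}-n+\frac t4\scal(x)+O(t^{3/2}).
\eeq
Expansions of this entropy are studied in \cite{mpr}; we derive the one we need in App.~\ref{ap:entropy}. Put
$$
b_k(x)=\vol(M)\Big(\frac k{2\pi}\Big)^n\Big(1+\frac{\scal(x)}{4k}+\frac{C}{k^{3/2}}\Big),
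$$
with $C$ so large that $\log b_k(x)\geq n+\int q_{1/k}\log q_{1/k}$ for all large $k$. The first two terms are exactly those of the Riemann--Roch formula for $L^k$, that is,
\beq\label{intb}
\int b_k=d_k+O(k^{n-3/2}).
\eeq

\begin{lemma}\label{le:scalar}
Let $k$ be large and $c\in\IR$. If $v>0$ is a smooth function on $M$ with $\Delta\log v\geq-nk-c$, then $v\leq e^{c/k}\,b_k\int v$.
\end{lemma}
\begin{proof}
The derivative in $t$ of $\int q_t(x,\cdot)\log v$ is at least $-nk-c$. With $q=q_{1/k}(x,\cdot)$, this and Jensen's inequality give
$$
\log v(x)\leq n+\frac ck+\int q\log v\leq n+\frac ck+\int q\log q+\log\int v .\qedhere
$$
\end{proof}

Fix a metric $H_0$ on $\E$. We say that $f\in\N$ has \emph{mean curvature at most $c$} if it is the $L^2$-limit of positive invertible $f_i\in\End(\E)$ for which the metrics $H_i=H_0(\cdot,f_i\,\cdot)$ satisfy
$$
f_iK_{H_i}\leq cf_i+\delta_i,\qquad\delta_i\to0 .
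$$
There are two examples. The element $f=1$ has mean curvature at most $c$ whenever $K_0\leq c$. The limit $f_\infty$ of Proposition~\ref{pr:limit} has mean curvature at most $\mu-\eta$, because $f_iK_{H_i}=(\mu-\eps_i\ell_i)f_i-\eps_if_i\log f_i$.

For $s\in\E(k)$ we write $s^*=H_0(s,\cdot)$, so that $ss^*\in\End(\E)$.

\begin{prop}\label{pr:density}
Let $f$ have mean curvature at most $c$, and let $k$ be large. If $s_1,\dots,s_m\in H^0(\E(k))$ satisfy $(s_a,fs_b)=\delta_{ab}$, then
$$
\rho:=f^{1/2}\Big(\sum\nolimits_as_as_a^*\Big)f^{1/2}\leq e^{c/k}\,b_k .
$$
Consequently, for every projection $P\in\N$ with $P\rho=\rho$,
\beq\label{count}
m=\Tr\rho\leq e^{c/k}\int b_k\,\tau(P).
\eeq
\end{prop}
\begin{proof}
For $z\in A_\theta^m$, the section $\zeta=\sum s_az_a$ of $E\ot L^k$ is holomorphic. Put $v_i=\tau(H_i(\zeta,\zeta))$. With the connection and norms of $H_i$ we have
$$
\Delta v_i=|\partial\zeta|^2-\tau\big(H_i(\zeta,(nk+K_{H_i})\zeta)\big),\qquad|\partial v_i|^2\leq v_i\,|\partial\zeta|^2 .
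$$
If $nk+c\geq0$ and $\delta>0$, it follows that
$$
\Delta\log(v_i+\delta)\geq-nk-c-C_\zeta|\delta_i|/\delta,
$$
where $C_\zeta=\sup\tau(H_0(\zeta,\zeta))$. Apply Lemma~\ref{le:scalar} to $v_i+\delta$. As $i\to\infty$, $v_i$ tends to $v=\tau(H_0(\zeta,f\zeta))$ in $L^1$. Letting first $i\to\infty$ and then $\delta\to0$, we obtain $v\leq e^{c/k}b_k\int v$ almost everywhere.

The elements $\int H_0(s_a,fs_b)$ of $A_\theta''$ are $T$-invariant, hence equal to their traces $\delta_{ab}$. So $\int v=\sum\tau(z_a^*z_a)$. Let $z$ run over a countable dense set. For almost all $x$, we find that the row $S=(f^{1/2}s_1,\dots,f^{1/2}s_m)(x)$, as an operator on $L^2(A_\theta)^m$, satisfies $\|S\|^2\leq e^{c/k}b_k(x)$. Since $\rho(x)=SS^*$, this is the first claim. Then \eqref{count} follows from $\rho=P\rho P\leq e^{c/k}b_kP$.
\end{proof}

Let $N'\subset\Gamma(\E)$ be a graded submodule. Its \emph{support} $P_{N'}\in\N$ is the support projection of $\sum ss^*$, the sum running over a finite set of homogeneous generators. For almost all $x$ it projects onto the closed span of the ranges of the operators $s(x)$ on $L^2(A_\theta)$. The next argument is familiar from the theory of $L^2$-dimensions.

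\begin{lemma}\label{le:rank}
The rank of $N'$ is an integer, and $\tau(P_{N'}(x))=\rk N'$ for almost all $x$.
\end{lemma}
\begin{proof}
Apply \eqref{count} with $f=1$ to an orthonormal basis of $N'_k$. Since $b_k/d_k\to1$ uniformly, we get $\rk N'\leq\Tr P_{N'}$.

In particular, let $t\neq0$ be homogeneous in the domain $R_\theta=\Gamma(\A)$. The ideal $tR_\theta$ has rank one, so its support is $1$. Thus $t(x)$ has dense range for almost all $x$.

Now choose a maximal family $s_1,\dots,s_{r'}$ of homogeneous elements of $N'$ which are independent over $R_\theta$. Counting dimensions gives $r'\leq\rk N'$. Each generator $s$ satisfies a homogeneous relation $st=\sum s_at_a$ with $t\neq0$. So for almost all $x$ the range of $s(x)$ lies in the closure of the range of the row $(s_1,\dots,s_{r'})(x)$, whose range projection has trace at most $r'$. Therefore
$$
\tau(P_{N'}(x))\leq r'\leq\rk N'\leq\int\tau(P_{N'}),
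$$
and equality holds throughout, almost everywhere.
\end{proof}

\subsection{Slope stability and Hermitian--Einstein metrics}

\begin{prop}\label{pr:algexist}
If $\Gamma(\E)$ is slope stable, then $\E$ has a Hermitian--Einstein metric. If $\Gamma(\E)$ is slope semistable, then $\inf_H\|K_H-\mu\|=0$.
\end{prop}
\begin{proof}
Suppose that there is no Hermitian--Einstein metric, and take $f_\infty$, $Q$ and $\eta$ from Proposition~\ref{pr:limit}. In $N=\Gamma(\E)$, consider the graded submodule
$$
N'=\{s~;~f_\infty s=0\},
$$
and let $r'$ be its rank. Since $QP_{N'}=0$, Lemma~\ref{le:rank} gives $\tau(Q)\leq r-r'$ almost everywhere. As $Q\neq0$, we have $r'<r$. The form $(s,f_\infty s')$ is positive definite on $N_k/N_k'$, so \eqref{count} gives
$$
\dim N_k-\dim N'_k\leq e^{(\mu-\eta)/k}\int b_k\,\tau(Q)\leq(r-r')\,e^{(\mu-\eta)/k}\int b_k .
$$
The leading order of the first inequality is $r-r'\leq\Tr Q$. As $Q\neq1$, we have $r'>0$. By \eqref{hilb} and \eqref{intb}, the two ends have the same leading order, and the next order gives $\deg N-\deg N'\leq(r-r')(\mu-\eta)$. In other words,
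$$
\deg N'\geq\mu r'+\eta(r-r').
$$
So $N$ is not slope stable. If it is slope semistable, then $\eta=0$ and Proposition~\ref{pr:limit} applies.
\end{proof}

\begin{prop}\label{pr:algnec}
If $\inf_H\|K_H-\mu\|=0$, then $\Gamma(\E)$ is slope semistable. If $\E$ has an irreducible Hermitian--Einstein metric, then $\Gamma(\E)$ is slope stable.
\end{prop}
\begin{proof}
Let $N'\subset N=\Gamma(\E)$ have rank $r'>0$. If $H_0$ is any metric with $K_0\leq c$, then \eqref{count} and Lemma~\ref{le:rank} give $\dim N'_k\leq r'e^{c/k}\int b_k$. By \eqref{intb}, $\mu(N')\leq c$. This proves the first claim.

Now let $K_0=\mu$ and $\mu(N')=\mu$. It suffices to show that $P=P_{N'}$ is parallel, since $\Tr P=r'$. Choose an orthonormal basis $s_1,\dots,s_m$ of $N_k$ whose first $m'$ elements span $N'_k$. Put
$$
\rho=\sum\nolimits_{a\leq m}s_as_a^*,\qquad\rho'=\sum\nolimits_{a\leq m'}s_as_a^*,\qquad\hat b=e^{\mu/k}b_k .
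$$
By Proposition~\ref{pr:density}, both $\hat b-\rho$ and $\hat bP-\rho'$ are positive. By \eqref{hilb} and \eqref{intb}, both have trace $O(k^{n-3/2})$. Hence $\rho'/d_k\to P$ in $L^2$, and
\beq\label{small}
\sum\nolimits_{a>m'}\|Ps_a\|_2^2=\Tr\big(P(\rho-\rho')\big)\leq\Tr(\hat bP-\rho')=O(k^{n-3/2}).
\eeq

Next we show that
\beq\label{grad}
\Big\|\sum\nolimits_{a,j}(\nabla_js_a)(\nabla_js_a)^*\Big\|\leq Ck^{n+1}.
\eeq
Let $\zeta=\sum s_az_a$ with $\sum\tau(z_a^*z_a)=1$, so that $\|\zeta\|_2=1$, and put $v=|\partial\zeta|^2$. Integration by parts gives $\int v=nk+\mu$. The curvature $F$ of $E\ot L^k$ has norm $O(k)$, its mean curvature is constant, and $\nabla_{\bar l}\nabla_j\zeta=-F_{j\bar l}\zeta$. By the Bianchi identity, $\sum_l\nabla_l\nabla_{\bar l}\nabla_j\zeta=-\sum_lF_{j\bar l}\nabla_l\zeta$. Commuting derivatives, we get $|\Delta\partial\zeta|\leq Ck|\partial\zeta|$, and so $\Delta v\geq-Ckv$. Then $e^{Ckt}\int q_t(x,\cdot)v$ increases with $t$. At $t=1/k$ this gives $v(x)\leq Ck^n\int v\leq Ck^{n+1}$. As $z$ is arbitrary, \eqref{grad} follows.

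Since $\Delta\rho=\sum_{a,j}(\nabla_js_a)(\nabla_js_a)^*-(nk+\mu)\rho$, we have $\|\Delta(\hat b-\rho)\|\leq Ck^{n+1}$. Therefore
$$
\|\partial(\hat b-\rho)\|_2^2=-\Tr\big((\hat b-\rho)\,\Delta(\hat b-\rho)\big)\leq Ck^{n+1}\Tr(\hat b-\rho)=O(k^{2n-1/2}).
$$
As $\partial\hat b=O(k^{n-1})$, this gives $\|\partial\rho\|_2=O(k^{n-1/4})$. The $s_a$ are holomorphic, so $\nabla_j(s_as_a^*)=(\nabla_js_a)s_a^*$. Using $Ps_a=s_a$ for $a\leq m'$, we find
$$
\nabla_j\rho'=(\nabla_j\rho)P-\sum\nolimits_{a>m'}(\nabla_js_a)(Ps_a)^* .
$$
By \eqref{small} and \eqref{grad}, the last sum also has $L^2$-norm $O(k^{n-1/4})$. So $\partial\rho'/d_k\to0$ in $L^2$, and $\partial P=0$ in the sense of distributions. Being self-adjoint, $P$ is parallel, and hence smooth.
\end{proof}

\begin{teo}\label{th:alg}
Let $M$ be polarized. A holomorphic bundle $\E\neq0$ on $M_\theta$ has a Hermitian--Einstein metric if and only if $\Gamma(\E)$ is slope polystable. Moreover, $\E$ is stable (semistable) if and only if $\Gamma(\E)$ is slope stable (slope semistable).
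\end{teo}
\begin{proof}
A Hermitian--Einstein bundle is a finite sum of irreducible ones of the same slope, so $\Gamma(\E)$ is slope polystable by Proposition~\ref{pr:algnec}. Conversely, by Theorem~\ref{th:gaga} a decomposition of $\Gamma(\E)$ into slope stable summands comes from a decomposition of $\E$, and Proposition~\ref{pr:algexist} applies to each summand. If $\Gamma(\E)$ is slope stable the metric is irreducible, for otherwise $\Gamma(\E)$ would have a proper summand of the same slope. The remaining claims follow from the two propositions and Theorem~\ref{th:hk}.
\end{proof}

\begin{rem}
For the trivial torus, Sect.~\ref{se:perturbed} and Proposition~\ref{pr:algexist} prove the classical existence theorem on a polarized manifold. This proof uses neither the regularity of weak subbundles nor a restriction theorem for stable bundles.
\end{rem}

\section{Instantons on noncommutative surfaces}\label{se:inst}

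Let $n=2$. An \emph{instanton} on $M_\theta$ is a bundle with a metric and a compatible connection whose curvature satisfies $*_\theta F=-F$. For the opposite orientation it is self-dual, which is the convention of \cite{lprs}. Two instantons are \emph{gauge equivalent} if there is a unitary module isomorphism which intertwines the connections.

\begin{teo}\label{th:inst}
Let $M$ be a K\"ahler surface. Taking the $(0,1)$-part of the connection gives a bijection from gauge equivalence classes of instantons on $M_\theta$ to isomorphism classes of polystable holomorphic bundles of degree zero. If $M$ is polarized, these correspond bijectively, through $\Gamma$, to the isomorphism classes of slope polystable algebraic vector bundles of degree zero in $\qgr R_\theta$. Irreducible instantons correspond to stable bundles.
\end{teo}
\begin{proof}
The anti-self-dual two-forms are the $(1,1)$-forms orthogonal to $\omega$. So an instanton is the Chern connection of a holomorphic bundle with $K_H=0$. The first map is well defined and surjective by part (1) of Theorem~\ref{th:hk}. By part (2), two holomorphically isomorphic instantons are related by a holomorphic unitary map, and this intertwines the Chern connections. The rest follows from Theorems~\ref{th:gaga} and~\ref{th:alg}.
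\end{proof}

We illustrate this on $\IC\IP^2_\theta$, with the standard action of the two-torus and any invariant K\"ahler metric. The ring $R_\theta$ has generators $w_0,w_1,w_2$, with $w_0$ central and
$$
w_1w_2=\lambda\,w_2w_1,\qquad\lambda=e^{2\pi\ii\theta}.
$$
An instanton has $\ch_1=0$, and $k$ will now denote its charge $-\int_M\ch_2$. By \eqref{rr} its Euler characteristic is $r-k$. Nevins and Stafford \cite{ns} constructed a smooth quasi-projective moduli space $\M^s(r,0,r-k)$ of Gieseker stable objects of $\qgr R_\theta$ with these invariants. For $r=1$ it is projective of dimension $2k$, and for irrational $\theta$ the vector bundles form a non-empty open subset of it \cite[Thm.~1.1]{ns}.

\begin{cor}
The gauge equivalence classes of irreducible instantons of rank $r$ and charge $k$ on $\IC\IP^2_\theta$ are in bijection with the points of $\M^s(r,0,r-k)$ which are slope stable vector bundles. Every algebraic vector bundle of rank one and degree zero carries exactly one instanton up to gauge equivalence. If $\theta\notin\IZ$, there are instantons of rank one and every charge $k\geq1$.
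\end{cor}
\begin{proof}
Slope stability implies Gieseker stability, so the first claim is Theorem~\ref{th:inst}. Ranks are integers by Lemma~\ref{le:rank}, so every bundle of rank one is slope stable.

For the last claim we use a monad of the kind considered in \cite{kko,cls}. Since $\lambda\neq1$, we can choose distinct numbers $x_1,\dots,x_k$ with $x_j\neq\lambda x_i$ for all $i,j$. Let $y_1,\dots,y_k$ be non-zero, and put
$$
B_1=\diag(x_i),\qquad(B_2)_{ij}=\frac{y_j}{x_j-\lambda x_i},\qquad I=(1,\dots,1)^t,\qquad J=(y_1,\dots,y_k).
$$
Define morphisms $\cO(-1)^k\xrightarrow{\alpha}\cO^{2k+1}\xrightarrow{\beta}\cO(1)^k$ by
$$
\alpha=\begin{pmatrix}B_1w_0-w_1\\B_2w_0-w_2\\Jw_0\end{pmatrix},\qquad
\beta=\begin{pmatrix}\lambda w_2-B_2w_0&\;\lambda B_1w_0-w_1&\;Iw_0\end{pmatrix}.
$$
Then $\beta\alpha=(\lambda B_1B_2-B_2B_1+IJ)\,w_0^2=0$.

The matrix formed by $B_1-z$ and the row $J$ has rank $k$ for every complex $z$, so it has a left inverse over $\IC[z]$. Substituting $z=w_0^{-1}w_1$ shows that $\alpha(x)$ is left invertible where $w_0(x)\neq0$. Where $w_0(x)=0$, one of $w_1(x)$, $w_2(x)$ is invertible, with the same conclusion. So $\alpha^*\alpha$ is invertible, and in the same way so is $\beta\beta^*$. Hence $\E=\ker\beta/\im\alpha$ is a holomorphic bundle. Its Chern character is
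$$
2k+1-k\,e^{c_1(L)}-k\,e^{-c_1(L)}=1-k\,c_1(L)^2,
$$
so it has rank one, degree zero and charge $k$.
\end{proof}

These instantons have no classical counterpart: at $\theta=0$ an instanton of rank one on $\IC\IP^2$ is trivial.

\section{Outlook}

We have classified the Hermitian--Einstein connections on toric noncommutative K\"ahler manifolds, and in the polarized case we have reduced the classification to graded modules over $R_\theta$. Three questions are left open.

First, the correspondences of Sect.~\ref{se:inst} are bijections of sets. It remains to compare the manifold structures of \cite{bls} with the algebraic ones, and to decide whether the torsion-free sheaves of \cite{ns} describe the bubbling of instantons. This would give an analytic meaning to boundaries of the kind found in \cite{lprs}.

Second, without a polarization, and in particular on noncommutative tori of complex dimension at least two, we have tested stability on weak subbundles. One would like a category of coherent sheaves in which these are the saturated subobjects.

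Third, one may let the parameters be noncommutative as in \cite{lprs}, replacing $A_\theta$ by $B\ot A_\theta$ for a $C^*$-algebra $B$. The maximum principle and the bounds of Sect.~\ref{se:perturbed} in operator norm make sense for such families, but Lemmata~\ref{le:sob} and~\ref{le:mean} rely on ergodicity. We do not know the right stability condition in that generality.

\appendix

\section{Proof of Lemma~\ref{le:deg}}\label{ap:deg}

The space $\N\cap W^1$ is a Banach algebra in which the Leibniz rule holds, and it contains the inverses of those of its elements which are invertible in $\N$. Both facts follow from the description of $W^1$ by difference quotients. For $H'=H(\cdot,g\,\cdot)$, the $H'$-orthogonal projection with the range of $P$ is
$$
P'=(PgP+1-P)^{-1}Pg\in\N\cap W^1 .
$$
We have $PP'=P'$ and $P'P=P$, so $\Tr P'=\Tr P$. Also $\db P'=P\big((\db P)P'+\db P'\big)$, which is killed by $1-P'$.

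It remains to show that the degree has zero derivative along a path of metrics. We may compute at $g=1$, with $\dot g=\xi$ self-adjoint. Then
$$
\dot P=P\xi(1-P),\qquad\dot K=-\sum\nolimits_j\nabla_{\bar j}\nabla_j\xi .
$$
Put $\beta=\db P=P\beta(1-P)$, and
$$
X=(\beta,\beta\xi-\xi\beta)\in\IR,\qquad Y=(\beta,\db\xi).
$$
By the Leibniz rule $(\beta,\db\dot P)=X+Y$. The adjoint $g^{-1}\beta^*g$ has derivative $[\beta^*,\xi]$ when $\beta$ is held fixed, and this contributes $-X$ to the derivative of $\|\beta\|_2^2$. Altogether that derivative is $X+2\re Y$. Integration by parts gives $\Tr(\dot KP)=\bar Y$.

For smooth endomorphisms $b,b'$, and by density for those in $W^1$,
$$
(\db b,\db b')=(\partial b,\partial b')-(b,[K,b']).
$$
Take $b=P$ and $b'=\dot P$. The first term on the right vanishes, since $\partial P=(1-P)(\partial P)P$ and $(1-P)(\partial\dot P)P=0$. As $\dot PP=0$ and $P\dot P=\dot P$, the identity becomes $X+Y=\Tr(K\dot P)$. The derivative of the degree \eqref{degP} is therefore
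$$
\bar Y+(X+Y)-(X+2\re Y)=0 .
$$

\section{The entropy of the heat kernel}\label{ap:entropy}

We prove \eqref{entropy}. For any $m$, the heat kernel differs by $O(t^m)$, uniformly, from a Minakshisundaram--Pleijel parametrix \cite[Ch.~2]{bgv}. Both are $O(t^{-n})$, so for large $m$ we may use the parametrix in $\int q_t\log q_t$. The points at distance more than $t^{1/3}$ from $x$ then contribute less than any power of $t$.

In normal coordinates $y\in\IR^{2n}$ at $x$, put $\gamma_t(y)=(2\pi t)^{-n}e^{-|y|^2/2t}$ and $\varrho(y)=\Ric_x(y,y)$. Recall that $\Delta$ is half the Laplace--Beltrami operator. Up to relative errors $O(|y|^3+t^{3/2})$, the Riemannian volume and the parametrix are
$$
\big(1-\tfrac16\varrho\big)\,\dd y,\qquad\vol(M)\,\gamma_t\,\big(1+\tfrac1{12}\varrho+\tfrac t{12}\scal\big).
$$
Let $\langle\cdot\rangle$ be the mean for the Gaussian $\gamma_t$. Up to $O(t^{3/2})$, the difference $\int q_t\log q_t-\log\big(\vol(M)(2\pi t)^{-n}\big)$ equals
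$$
\Big\langle\Big(1-\frac{\varrho-t\scal}{12}\Big)\Big(-\frac{|y|^2}{2t}+\frac{\varrho+t\scal}{12}\Big)\Big\rangle .
$$
The Gaussian moments are
$$
\langle|y|^2\rangle=2nt,\qquad\langle\varrho\rangle=t\scal,\qquad\langle(\varrho-t\scal)|y|^2\rangle=2t^2\scal .
$$
So the mean above is $-n+\frac t6\scal+\frac t{12}\scal+O(t^2)$, which gives \eqref{entropy}.

\end{document}
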